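\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ob}[theorem]{Observation}
\newtheorem*{claim}{Claim}
\newcommand{\para}[1]{\vspace{2mm}\noindent\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\conv}{\operatorname{conv}}

\title{Near-Tight Space Bounds for Visibility Queries\\ in Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of storing a polygon with holes, with $n$ vertices in total, so that the
visibility polygon of a query point can be reported in time linear in its size $k$. The best known
data structure with the optimal query time $O(\log n+k)$ uses $O(n^4)$ space. We reduce the space to
$O(n^{3+\eps})$ and prove that a pointer machine needs $\Omega(n^3/\log n)$.

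More generally, for every $Q=o(n)$ with $Q\ge\log n$, query time $O(Q+k)$ is achievable with
$O(n^{3+\eps}/Q)$ space and requires $n^{3-o(1)}/Q$ space on a pointer machine. This determines the
whole trade-off up to a factor of $n^\eps$.
\end{abstract}

\section{Introduction}

In this paper we give nearly matching upper and lower bounds on the space needed to answer visibility
queries among polygonal obstacles. The upper bound improves the previous one by almost a factor of
$n$ at the optimal query time. The lower bound is unconditional and holds in the pointer machine
model, in which our data structure also works.

Computing what a point can see is one of the basic problems of computational geometry. In its data
structure version, the input is a \emph{polygonal domain} $P$, that is, a simple polygon with $h$
disjoint polygonal holes and $n$ vertices in total. A query is a point $q\in P$ and the output is the
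\emph{visibility polygon} of $q$, the set of points that can be joined to $q$ by a segment inside $P$.
We write $k$ for its number of vertices and consider query times of the form $O(Q+k)$, where $Q$ is
the \emph{search overhead}. The best possible overhead is $Q=\log n$. Throughout, $\eps>0$ is an
arbitrarily small constant.

\subsection{New and Previous Results}

\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l}
\textbf{Query Time} & \textbf{Space} & \textbf{Assumptions} & \textbf{Reference}\\ \hline\hline
$O(n)$ & $O(n^2)$ & & \cite{AAGHI}\\
$O(k\log n)$ & $O(n^2)$ & & \cite{Vegter,PV}\\
$O((1+\min\{h,k\})\log n+k)$ & $O(n^3)$ & & \cite{ZG}\\
$O(\log n+k)$ & $O(n^4)$ & & \cite{NG}\\
$O(Q+k)$ & $\tilde O(n^4/Q^2)$ & $\log n\le Q\le n$ & \cite{NG}\\ \hline
$O(\log n+k)$ & $O(n^{3+\eps})$ & & Theorem~\ref{thm:upper}\\
$O(Q+k)$ & $O(n^{3+\eps}/Q)$ & $\log n\le Q\le n$ & Theorem~\ref{thm:upper}\\
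$O(Q+k)$ & $\Omega(n^2h/Q)$ & PM, $\log n\le Q\le \min\{h,n^{1-\eps}\}$ & Theorem~\ref{thm:lower}
\end{tabular}
\caption{Visibility queries in polygonal domains. The last row is a lower bound. PM means pointer
machine, and $\tilde O$ hides logarithmic factors.}
\end{table}

\subsubsection{Data Structures}

\para{Previous Results.}
The direct approach divides $P$ into cells in which the answer is combinatorially constant. In a
simple polygon there are $O(n^3)$ cells, which gives $O(\log n+k)$ query time with $O(n^3)$
space~\cite{BLM,GMR}. Aronov et al.~\cite{AGTZ} obtained $O(\log^2 n+k)$ time with $O(n^2)$ space.
Recently, Bhore et al.~\cite{Bhore} achieved the optimal query time with $O(n^{2+\eps})$ space. They
remark that holes make such problems substantially more difficult.

With holes, the number of cells can be $\Theta(n^4)$ (see~\cite{GM}). Asano et al.~\cite{AAGHI} answer
queries in $O(n)$ time with $O(n^2)$ space. The same space suffices for $O(k\log n)$
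time~\cite{Vegter,PV}. Zarei and Ghodsi~\cite{ZG} use $O(n^3)$ space and pay the logarithmic factor only
$1+\min\{h,k\}$ times, which is still $O(k\log n)$ when there are many holes. Further bounds that
depend on $h$ appear in~\cite{IK,CW}. For an unrestricted number of holes, the best bounds that we know
for time $O(Q+k)$ are due to Nouri Baygi and Ghodsi~\cite{NG}. They obtain the optimal query time with
$O(n^4)$ space, and overhead $O(n^2\log(\sqrt s/n)/\sqrt s)$ with space $s$ between $n^2$ and $n^4$.
In particular, cubic space gives overhead $O(\sqrt n\log n)$.

\para{Our Results.}
We obtain $O(\log n+k)$ query time with $O(n^{3+\eps})$ space, and $O(Q+k)$ query time with
$O(n^{3+\eps}/Q)$ space. This is a polynomial improvement whenever $Q\le n^{1-\Omega(1)}$. The bounds
also hold if the query is restricted to an angular sector around $q$, with $k$ counting only the
vertices visible in that sector.

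\subsubsection{Lower Bounds}

\para{Previous Results.}
We are not aware of an earlier superquadratic lower bound for this problem. The $\Omega(n^4)$ bound on
the number of cells constrains only structures that store the cells. The closest result is by Chazelle
and Liu~\cite{CL}. They show that a pointer machine needs essentially quadratic space to report the
edges of a convex subdivision that cross a query segment in time $O(k+\operatorname{polylog} n)$.

\para{Our Results.}
We prove that query time $O(Q+k)$ requires $\Omega(n^2h/Q)$ space when
$\log n\le Q\le\min\{h,n^{1-\eps}\}$. With $h=\Theta(n)$ holes, $n^{3-o(1)}/Q$ space is required for
every $Q=o(n)$ with $Q\ge\log n$. This has three consequences. First, our data structure is optimal up
to a factor of $n^{\eps}$ in the worst case. Second, holes provably make the problem harder: $n^\delta$
holes force $\Omega(n^{2+\delta}/\log n)$ space at the optimal query time, whereas $O(n^{2+\eps})$
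suffices without holes. Third, improving the query time from $O(k\log n)$ to $O(\log n+k)$ costs almost
a factor of $n$ in space.

\subsection{Technical Preliminaries}

\para{Conventions.}
As usual, no three vertices of $P$ are collinear, and $q$ is an interior point that is not collinear
with two vertices. We also assume that $q$ is \emph{generic}, meaning that it avoids finitely many
further lines determined by the construction. A symbolic perturbation of $q$ ensures this without
changing the answer.

A \emph{scene} is a subset of the edges of $P$. We call its members \emph{segments} and their endpoints
its \emph{vertices}. A set is \emph{free} if it meets no segment of the scene, and a point $p$ is
\emph{visible} from $q$ if the open line segment $qp$ is free. The \emph{record} of a visible vertex
consists of the vertex and the first segments hit by the rays from $q$ that pass just to its left and
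just to its right. It suffices to report the records of the visible vertices in angular order. There
are $\Theta(k)$ of them, and they yield the visibility polygon in $O(k)$ time.

\para{The Pointer Machine Model.}
For the lower bound we use the model of Chazelle~\cite{Chazelle90}. The memory is a rooted directed
graph of outdegree at most two, and each node stores at most one vertex of $P$. A query starts at the
root and follows pointers until it has reached, for every visible vertex, a node storing that vertex.
Space is the number of nodes and time is the number of nodes visited. All other computation is free.
We make no lower bound claim for the word RAM.

\para{Known Frameworks.}
We use the framework of Chazelle and Rosenberg~\cite{Chazelle90,CR} in the form given by Afshani and
Nielsen~\cite{AN}. We apply it to a designated part of each output, so we include the short proof in
Appendix~\ref{app}.

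\begin{theorem}[\cite{AN}]\label{thm:frame}
Let $\Q$ be a set of queries, each with $t$ designated elements in its output. Suppose that a pointer
machine data structure answers each query of $\Q$ by visiting at most $\alpha t$ nodes. Suppose also
that, for some integer $\beta\le t/2$, no set of $\beta$ elements is contained in the designated sets of
more than $\ell$ queries. Then the data structure has size at least
$|\Q|\,t/(\ell\, 2^{O(\alpha\beta)})$.
\end{theorem}

The data structure uses the following standard tools.
\begin{itemize}
\item \emph{Point location}~\cite{Kirk}. A planar subdivision of size $s$ can be stored in $O(s)$ space
and searched in $O(\log s)$ time.
\item \emph{Cuttings}~\cite{CF}. Given $m$ lines and $\rho\ge2$, any triangle can be divided into
$O(\rho^2)$ triangles whose interiors each meet at most $m/\rho$ of the lines.
\item \emph{Cuttings with small zones.} Given $m$ lines and $r\ge2$, any rectangle can be divided into
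$O(r^2\log^2r)$ triangles whose interiors each meet at most $m/r$ of the lines, so that any line
crosses $O(r\log r)$ triangles. To see this, triangulate the arrangement of a $(1/r)$-net of
$O(r\log r)$ lines and apply the zone theorem; see~\cite{Mat}.
\item \emph{Ray shooting} (see, e.g.,~\cite{Poc}). A scene of $m$ segments can be stored in
$O(m^2\log m)$ space so that the first segment hit by a ray is found in $O(\log m)$ time. It is enough
to keep, for each face of the arrangement dual to the vertices, the ordered list of crossed segments in
a persistent search tree. The record of a vertex is found with $O(1)$ such queries.
\end{itemize}

\para{Our Techniques.}
The lower bound uses many small rooms that all look at one long ceiling through randomly placed slits.
Each room is hard in the way that the subdivision of Chazelle and Liu~\cite{CL} is hard, and the
randomness prevents different rooms from sharing memory. As in~\cite{AN}, we bound the overlap of the
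outputs by a union bound over small tuples in a random instance.

The data structure follows the filtering search principle~\cite{Filter}: we may spend $O(\log n)$ time
whenever we discover $b=\Theta(\log n)$ visible vertices. It has two main ingredients. The first
concerns the view through a fixed line segment, which we call a \emph{window}. Without holes, this view
is determined by $O(n)$ lines~\cite{AGTZ}, but with holes it may take $\Theta(n^2)$ lines. We show that
$O(2^bn)$ lines suffice either to determine the view or to exhibit $b$ vertices in it. The second
ingredient is a family of slightly more than $n$ windows such that any sector bounded by lines through
two fixed points is covered by $O(1)$ unobstructed windows of the family. Its construction combines
range trees of large degree~\cite{BM} with Steiner points in the style of~\cite{CKV}. Finally, we reduce
arbitrary sectors to this case with cuttings. Cuttings were applied to visibility queries in~\cite{NG},
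and as in~\cite{Bhore} we use degree $n^{\Theta(\eps)}$ to keep the recursion depth constant.

\section{The Space Lower Bound}

In this section we prove the following.

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, and let $Q$ and $h$ be integers with $\log n\le Q\le h\le n$ and
$Q\le n/4$. There is a polygonal domain with $O(n)$ vertices and at most $h$ holes on which every
pointer machine data structure with query time $O(Q+k)$ has size at least
\[ \frac{n^2h}{Q}\cdot 2^{-O(\log n/\log(n/Q))}. \]
This is $\Omega(n^2h/Q)$ if $Q\le n^{1-\eps}$, and $n^{2-o(1)}h/Q$ if $Q=o(n)$.
\end{theorem}

\para{The Domain.}
Let $t=Q$ and $N=\lfloor h/t\rfloor$. The \emph{hall} is the rectangle $[-2n,8n]\times[0,n]$. Its top
side, the \emph{ceiling}, has a vertex at every integer point, and we identify these vertices with
their $x$-coordinates. For $0\le i<N$, \emph{room} $i$ is the rectangle $[4i-1,4i+2]\times[-1,0]$. It is
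separated from the hall by a wall with $t$ \emph{slits}. For $0\le j<t$, slit $(i,j)$ is the open
interval of length $1/n$ with left endpoint $4i+s_{ij}$. The offsets $s_{ij}$ are independent, and
$s_{ij}$ is uniform in $[\frac jt,\frac jt+\frac1{2t}]$. The slits are disjoint because $t\le n/4$. For
now the walls have zero thickness.

\para{The Queries.}
There is one query for every room $i$, every $\mu\in\{0,\dots,n-1\}$, and every multiple $\lambda$ of $t$
in $[2n,3n)$. It is the point
\[ q=\Bigl(4i+\frac{\mu}{\lambda-1},\ -\frac{n}{\lambda-1}\Bigr), \]
which lies in room $i$. The set $\Q$ of queries satisfies $n^2h/(4t^2)\le|\Q|\le n^3$.

The ray from $q$ through $(4i+s,0)$ meets the ceiling at $x=4i-\mu+\lambda s$. Hence, through each slit
of its room, $q$ sees an open interval of the ceiling of length $\lambda/n\in[2,3)$. For slit $(i,j)$,
this interval contains the vertex
\[ o_j(q)=4i-\mu+\lfloor\lambda s_{ij}\rfloor+1 . \]
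We say that the slit \emph{shows} this vertex to $q$. The designated set of $q$ is
$D(q)=\{o_j(q):0\le j<t\}$.

\begin{ob}\label{ob:slit}
Fix a query $q$ and a ceiling vertex $o$. Over all choices of the offsets, at most one slit can show $o$
to $q$, and it does so with probability at most $t/n$. In particular, $|D(q)|=t$.
\end{ob}
\begin{proof}
For different $j$, the ranges of $\lambda s_{ij}$ are separated by gaps of length at least
$\lambda/(2t)>1$. Prescribing $\lfloor\lambda s_{ij}\rfloor$ confines $s_{ij}$ to an interval of length
$1/\lambda$, which has probability at most $2t/\lambda\le t/n$.
\end{proof}

\begin{ob}\label{ob:four}
Given four distinct slits and a vertex for each, there is at most one query to which these slits show
these vertices.
\end{ob}
\begin{proof}
Two such queries lie in the same room. Let their parameters be $(\mu,\lambda)\ne(\mu',\lambda')$. Each of
the four offsets $s$ satisfies $|(\lambda-\lambda')s-(\mu-\mu')|<1$. This is impossible if
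$\lambda=\lambda'$. Otherwise $|\lambda-\lambda'|\ge t$, so the four offsets lie in an open interval of
length at most $2/t$. But such an interval meets the ranges of at most three offsets of a room.
\end{proof}

\para{Analysis.}
Let $\beta$ be the smallest even integer that is at least $12\log n/\log(n/t)$. Then $\beta\ge12$ and
$(t/n)^{\beta/2}\le n^{-6}$. Also $\beta\le t/2$ for large $n$, since $\beta\le26$ if $t\le\sqrt n$, and
$\beta=O(\log n)$ in any case.

\begin{lemma}\label{lem:overlap}
The offsets can be chosen so that no set of $\beta$ vertices is contained in $D(q)$ for more than
$\beta^{12}$ queries $q$.
\end{lemma}
\begin{proof}
Let $F$ be a set of $\beta$ ceiling vertices, and let $q$ be a query for which $F\subseteq D(q)$ is
possible. By Observation~\ref{ob:slit}, the set $J(q)$ of the $\beta$ slits that would have to show $F$ to
$q$ does not depend on the offsets. Call a sequence $q_1,q_2,\dots$ of such queries \emph{spread} if each
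$J(q_a)$ contains at least $\beta/2$ slits outside $J(q_1)\cup\dots\cup J(q_{a-1})$.

For a fixed $F$ and a fixed spread sequence of length $\beta$, the event that every $D(q_a)$ contains $F$
constrains at least $\beta^2/2$ independent offsets. Its probability is at most
$(t/n)^{\beta^2/2}\le n^{-6\beta}$. There are at most $n^{2\beta}$ sets $F$ and at most $n^{3\beta}$
sequences. We can therefore fix offsets for which none of these events occurs.

Now take any $F$, and a maximal spread sequence of queries whose designated sets contain $F$. It has fewer
than $\beta$ members, so the union $U$ of their sets $J(\cdot)$ has fewer than $\beta^2$ slits. By
maximality, every query $q$ with $F\subseteq D(q)$ has more than $\beta/2\ge4$ slits of $J(q)$ in $U$. By
Observation~\ref{ob:four}, $q$ is determined by four pairs from $U\times F$. Since $|U\times F|<\beta^3$,
there are at most $\beta^{12}$ such queries.
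\end{proof}

Fix these offsets. Give the walls a sufficiently small positive thickness, and perturb the vertices
slightly to reach general position with respect to each other and to the queries. The result is a
polygonal domain with $O(n)$ vertices. Its holes are the pieces of wall between consecutive slits of a
room, so there are $N(t-1)\le h$ of them.

Each designated vertex was strictly inside an interval seen through a slit, so it remains visible. A
query sees $O(t)$ vertices of its own room and $O(1)$ ceiling vertices per slit. Thus $k=O(t)$ and the
query time is $O(t)$. Theorem~\ref{thm:frame} with $\ell=\beta^{12}$ gives the space bound
$|\Q|\,t\,2^{-O(\beta)}=(n^2h/Q)\,2^{-O(\beta)}$. This proves Theorem~\ref{thm:lower}.

\section{The Data Structure}

We now show that the lower bound for $h=\Theta(n)$ is nearly tight.

\begin{theorem}\label{thm:upper}
Let $P$ be a polygonal domain with $n$ vertices, and let $\log n\le Q\le n$. For every fixed $\eps>0$,
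there is a pointer machine data structure of size $O(n^{3+\eps}/Q)$ that reports the visibility polygon of
a query point in $O(Q+k)$ time.
\end{theorem}

Let $\rho=\lceil n^{\eps/9}\rceil$, and let $b$ be the largest odd integer with $2^b\le\rho$. We may assume
that $b\ge3$, and we have $b=\Theta(\log n)$. Hidden constants may depend on $\eps$. Fix an open box
$\mathcal B$ that contains $P$.

A \emph{sector} is an open wedge with apex $q$ and angle less than $\pi$. A \emph{capped query} is given
$q$ and a sector, and it may return either of the following, sorted by angle:
\begin{itemize}
\item a \emph{complete answer}, which lists the records of all visible vertices in the sector; or
\item a \emph{partial answer}, which lists $b$ visible vertices in the sector.
\end{itemize}
Our goal is to answer capped queries in $O(\log n)$ time. We first treat the view through a fixed window,
then sectors bounded by lines through two fixed points, and then arbitrary sectors.

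\subsection{The View Through a Window}

A \emph{window} is a bounded free open line segment $w$. Place $w$ on the horizontal axis, with $q$ below
the axis. For a vertex $v$ above the axis, let $p(q,v)$ be the point where $qv$ meets the axis. We say that
$v$ is \emph{seen through $w$} if $p(q,v)\in w$ and the open line segment from $p(q,v)$ to $v$ is free.
This notion ignores everything below the axis, and so do the records in the next lemma. If the interior of
the triangle $\conv(q,w)$ is free, then the vertices seen through $w$ are exactly the visible vertices
behind $w$, and their records are the true ones.

\begin{lemma}\label{lem:window}
For a scene of $m$ segments and a window $w$, there is a structure of size $O(b\,4^bm^2)$ with the
following property. Given a generic point $q$, it returns in $O(\log m+b)$ time either the records of all
vertices seen through $w$, or $b$ vertices seen through $w$. The list is sorted by angle.
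\end{lemma}
\begin{proof}
We treat the two sides of $w$ separately, so assume that $q$ is below the axis.

\emph{Shadows.} Fix a vertex $v$ above the axis. The points $p\in w$ for which the open line segment $pv$
is not free form a finite union of intervals, closed relative to $w$. We call its components the
\emph{shadows} of $v$. A shadow is \emph{inner} if its closure contains no endpoint of $w$. At most two
shadows are not inner.

Consider a segment that contributes to an inner shadow $g$. It cannot cross $w$, and its projection from
$v$ stays in $g$. It therefore lies entirely in $\conv(v,g)$. So among the obstacle points that project
into $g$, a lowest one is a vertex. We call this vertex the \emph{tip} of $g$. It is strictly lower than
$v$, and different shadows have different tips.

Arrange the inner shadows in a Cartesian tree~\cite{Vui}. The root is a shadow with the lowest tip, and the
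two subtrees are built recursively from the shadows to its left and to its right. The at most $2^b-1$
shadows in the first $b$ levels are \emph{shallow}, and the other inner shadows are \emph{deep}. The
\emph{cut points} of $v$ are the endpoints of $w$ and the endpoints of all shadows that are not deep. There
are $O(2^b)$ of them. Each open interval between consecutive cut points is of one of three kinds. It is
\emph{dark} if it lies inside a shadow, \emph{clear} if it meets no shadow, and otherwise it contains a deep
shadow and is \emph{undecided}.

\begin{claim}
If $p(q,v)$ lies in an undecided interval $J$ of $v$, then at least $b$ vertices lower than $v$ are seen
through $w$.
\end{claim}

To prove the claim, note that the shadows in $J$ form a subtree whose root has $b$ proper ancestors. Let $g$
be one of these ancestors, let $u$ be its tip, and let $p'\in g$ be the projection of $u$ from $v$. Write
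$p=p(q,v)$. Every shadow that meets $[p,p']$ belongs to the subtree of $g$. Hence no obstacle point in the
triangle $vpp'$ is lower than $u$. Since $q$ is on the extension of $vp$ beyond $p$, the point $p(q,u)$ lies
between $p$ and $p'$. The open line segment from $p(q,u)$ to $u$ is inside this triangle and is strictly
lower than $u$. It is therefore free, and $u$ is seen through $w$. The $b$ ancestors have distinct tips,
which proves the claim.

\emph{The structure.} Draw the axis and the lines joining each vertex $v$ to its cut points. These
$O(2^bm)$ lines form an arrangement of size $O(4^bm^2)$. Call $v$ \emph{certified} if $p(q,v)$ lies in a
clear interval of $v$. A certified vertex is seen through $w$, and the set of certified vertices depends only
on the open cell that contains $q$. So does their angular order: if two of them were collinear with a point
$q$ of the cell, then the farther one, $v$, would have $p(q,v)$ in a shadow. If a cell has at least $b$
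certified vertices, we store $b$ of them in order.

Suppose that a cell has fewer than $b$ certified vertices. We show that no other vertex is seen through $w$
from any point $q$ of the cell. Otherwise, let $v$ be a lowest vertex that is seen but not certified. Then
$p(q,v)$ lies in an undecided interval. The claim gives $b$ lower vertices that are seen. They are all
certified by the choice of $v$, a contradiction.

The records are also constant on such a cell. Indeed, take a ray from $q$ through $w$ that passes strictly
between two consecutive certified vertices, or before the first or after the last. Behind $w$, it either
hits nothing or first hits a segment transversally at a point that is not a vertex. The outcome is locally
constant as $q$ and the ray move, and these configurations form a connected set. We store the certified
vertices of the cell with their records. A query is one point location.
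\end{proof}

\subsection{Sectors Between Two Anchors}

We need two elementary facts about visibility.

\begin{ob}\label{ob:tri}
Let $q$ be a free point, and let $qpp'$ be a non-degenerate triangle with $p$ visible from $q$.
\begin{enumerate}
\item[(i)] If $p'$ is visible and the interior of the triangle contains no visible vertex, then the interior
is free.
\item[(ii)] If the half-open line segment $[p,p')$ is free and $p'$ is not visible, then a visible vertex
lies on the open line segment from $q$ to some point of $(p,p']$.
\end{enumerate}
\end{ob}
\begin{proof}
(i) Measure height from the line $pp'$. Suppose that a segment meets the interior, and follow it in a
direction of non-decreasing height. It cannot meet the open sides $qp$ and $qp'$ or the point $q$, so it ends
at an interior vertex. A highest interior vertex is visible, because a segment blocking it would lead to a
higher one.

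(ii) The visible points of $[p,p')$ form a relatively open set that contains $p$. So there is a first
invisible point $p''\in(p,p']$, and the interior of the triangle $qpp''$ is free. The first obstacle point on
$qp''$ is a vertex, since otherwise its segment would enter that triangle. This vertex is visible.
\end{proof}

Two distinct points $c_1,c_2$ form a pair of \emph{anchors} if no vertex lies on the line $L=c_1c_2$ and no two
vertices are collinear with $c_1$ or with $c_2$.

\begin{lemma}\label{lem:anchor}
For a scene of $m$ segments and a pair of anchors $c_1,c_2$, there is a structure of size
$O(m^3\rho^4\log n)$ with the following property. For any generic $q\in\mathcal B$ and any of the four sectors
determined by the lines $qc_1$ and $qc_2$, it answers the capped query in $O(\log n)$ time.
\end{lemma}

The rest of this subsection proves the lemma.

\para{Coordinates.}
Let $W$ be the query sector, and let $H$ be the open halfplane bounded by $L$ that contains $q$. Choose an
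affine function $f_0$ that vanishes on $L$ and is positive on $H$. For $i=1,2$, choose an affine function $f_i$
that vanishes at $c_i$ but not on all of $L$. On $H$ we use the projective coordinates
\[ x=f_1/f_0,\qquad y=f_2/f_0 . \]
They map $H$ onto a convex subset of the $xy$-plane and preserve line segments. Lines through $c_1$ become
vertical and lines through $c_2$ become horizontal, so the vertices in $H$ have distinct $x$-coordinates and
distinct $y$-coordinates. For suitable signs of $f_1$ and $f_2$,
\[ W=\{f_1>x(q)f_0,\ f_2>y(q)f_0\}. \]
There are eight choices of $H$ and the signs, and we build one structure for each. Now $W\cap H$ is the part of
$H$ in the open quadrant above and to the right of $q$. The set $W\cap L$ does not depend on $q$.

\para{The Windows.}
Divide the $x$-axis into intervals that each contain the $x$-coordinate of one vertex in $H$, with the dividing
values strictly between these coordinates. Make the intervals the leaves of a tree of degree at most $\rho$ and
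depth $d=O(1)$. A \emph{separator} of a node is a value that divides two of its consecutive children. Build the
same kind of tree for $y$.

The \emph{targets} of a vertex $s\in H$ are the points $(X,Y)$ such that $X$ and $Y$ are separators of ancestors
of $s$ in the respective trees. We add two targets at infinity, \emph{up} and \emph{right}. Each vertex has
$O(\rho^2)$ targets. For a target $z$ of $s$, let $w(s,z)$ be the longest free open line segment in
$H\cap\mathcal B$ that starts at $s$ and is contained in $sz$. Here $sz$ is drawn in the $xy$-plane, and
$w(s,z)$ may be empty. We also take as windows the at most $m+1$ maximal free intervals of
$W\cap L\cap\mathcal B$.

For each of these $O(m\rho^2)$ windows we build the structure of Lemma~\ref{lem:window}, in the original plane
and for the entire scene. Since $2^b\le\rho$, the total size is $O(m^3\rho^4\log n)$.

Call a window \emph{usable} if it lies in $W$ and the interior of $\conv(q,w)$ is free. We will find $O(1)$
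usable windows and $O(1)$ \emph{marked} vertices such that every visible vertex in $W$ is marked or is seen
through one of these windows.

\para{The Staircase.}
Consider the vertices in $W\cap H$ that are visible from $q$. Those that are minimal in the coordinatewise order
form the \emph{staircase} of $q$. We list them by increasing $x$, and hence by decreasing $y$. Suppose first that
the staircase is not empty.

The \emph{$x$-level} of a staircase vertex $s$ is the depth of the lowest common ancestor of the leaves that
contain $x(q)$ and $x(s)$. The $y$-level is defined in the same way. Both levels are monotone along the
staircase, so it splits into at most $2d+1$ runs on which both are constant. Mark the first and the last vertex
of each run.

We join the marked vertices by a path $\Gamma$ in the $xy$-plane. Each piece $sz$ of $\Gamma$ goes from a marked
vertex $s$ to one of its targets $z$. It comes with an open rectangle $R$ whose lower left corner is $q$. Let
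$s,s'$ be consecutive marked vertices.
\begin{enumerate}
\item[(a)] Suppose that $s$ and $s'$ are the two ends of a run. In the $x$-tree they have the same lowest common
ancestor with $x(q)$, and it is not a leaf. Let $X$ be its first separator to the right of $x(q)$. Then
$x(q)<X<x(s)<x(s')$. Define $Y$ similarly, so that $y(q)<Y<y(s')<y(s)$. The point $z=(X,Y)$ is a target of both
vertices. We use the pieces $sz$ and $s'z$. Their rectangles have upper right corners $s$ and $s'$, respectively.
\item[(b)] Otherwise $s$ and $s'$ are consecutive on the staircase. Their lowest common ancestors in the two
trees have separators $X$ and $Y$ with $x(s)<X<x(s')$ and $y(s')<Y<y(s)$. Again $z=(X,Y)$ is a target of both,
and we use $sz$ and $s'z$. Both pieces get the rectangle with upper right corner $(x(s'),y(s))$.
\item[(c)] We join the first marked vertex $s$ to its target \emph{up}, with
$R=(x(q),x(s))\times(y(q),\infty)$. Symmetrically, we join the last one to its target \emph{right}.
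\end{enumerate}
Every piece $sz$ has the following properties:
\begin{equation}\label{eq:piece}
\parbox{0.85\textwidth}{$R$ contains no visible vertex; the piece lies in the open quadrant of $q$ and in the
closure of $R$; and $s$ is the only visible vertex on the piece.}
\end{equation}
The first property holds because every visible vertex in the quadrant dominates a staircase vertex. For the
last, note that in (a) and (b) the piece lies in $R$ except for $s$, and in (c) the coordinates of the vertices
are distinct.

\begin{claim}
Let $p\in H\cap\mathcal B$ be a free point in the relative interior of a piece $sz$, and suppose that $p$ is
visible from $q$. Then $p\in w(s,z)$, and this window is usable.
\end{claim}
\begin{proof}
The interior of the triangle $qsp$ lies in $R$, so it is free by Observation~\ref{ob:tri}(i). Suppose that a
segment meets the open side $sp$. It neither enters the triangle nor contains $p$, so it has an endpoint on that
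open side. This endpoint is a visible vertex on the piece, contradicting~\eqref{eq:piece}. Hence $p\in w(s,z)$.
If another point of $w(s,z)$ were invisible, then Observation~\ref{ob:tri}(ii) would give a visible vertex in
$R$. So the whole window is visible, and it is usable.
\end{proof}

Now let $v\in W$ be an unmarked visible vertex, on either side of $L$. The path $\Gamma$ lies in the quadrant of
$q$, starts with a vertical ray and ends with a horizontal ray. In the $xy$-plane, the ray that leaves $q$ in the
direction of $v$ therefore meets some piece $sz$ at a point $p$. We check that $p$ is on the open line segment
$qv$.
\begin{itemize}
\item If $v\in H$, then $v$ is neither in $R$ nor on the piece, so it comes after $p$ on the ray.
\item If $v\notin H$, then the part of $qv$ in $H$ is mapped onto the entire ray, which contains $p$.
\end{itemize}
Thus $p$ is a free visible point of $H\cap\mathcal B$. It is not an endpoint of the piece, because $q$ is generic.
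By the claim, $w(s,z)$ is usable and $v$ is seen through it. The claim also shows that the window of a piece is
usable exactly when its midpoint is visible.

\para{The Empty Staircase.}
Suppose now that no vertex of $W\cap H$ is visible. Every visible vertex in $W$ is then beyond $L$, and the line
segment from $q$ to it crosses a window on $L$ at a visible point. By Observation~\ref{ob:tri}(ii), a window on
$L$ with one visible point is entirely visible, and hence usable.

There is at most one such window. Indeed, two visible points of $W\cap L$ span with $q$ a triangle whose interior
is free, by Observation~\ref{ob:tri}(i). No segment can cross $L$ between these points, since it would enter the
triangle. So one usable window suffices, and no vertex is marked.

\para{Finding the Windows.}
Form the arrangement of $L$, the lines supporting the segments, and the horizontal and vertical lines at all
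vertex coordinates and separators. It has $O(m)$ lines. We show that the marked vertices, the pieces, and the
window used for an empty staircase depend only on the cell.

Let $q$ and $q'$ be generic points in the same cell of $H$. Then $qq'$ is free, and the quadrants of $q$ and $q'$
contain the same vertices. Let $v$ be a vertex of $H$ in these quadrants that is visible from $q$. Apply
Observation~\ref{ob:tri}(ii) with viewpoint $q'$ to the free line segment $[q,v)$. It shows that the triangle
$q'qv$ contains a vertex $u$ visible from $q'$, possibly $v$ itself. This vertex lies in the bounding box of $q$,
$q'$ and $v$. So it is in the quadrant of $q'$, and $x(u)\le x(v)$ and $y(u)\le y(v)$. The same holds with $q$ and
$q'$ exchanged, and therefore the two staircases are equal. The levels are also equal, since no separator lies
between $q$ and $q'$.

If the staircase is empty and a window on $L$ is visible from $q$, apply the same argument to a point $p$ of that
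window in place of $v$. If $p$ were invisible from $q'$, then $q'$ would see a vertex of $H$ in its quadrant. So
the window is the same for $q$ and $q'$.

We store with each cell its $O(1)$ marked vertices and its $O(1)$ candidate windows. We also store a ray shooting
structure for the scene. A query locates $q$, keeps the candidates whose midpoints are visible, and applies
Lemma~\ref{lem:window} to each of them. If one of them returns $b$ vertices, these form a partial answer.
Otherwise we compute the records of the marked vertices by ray shooting, merge the $O(1)$ sorted lists, and remove
duplicates. This gives a complete answer. The time is $O(\log n)$, and Lemma~\ref{lem:anchor} is proved.

\subsection{Arbitrary Sectors}

We return to the original Cartesian coordinates and use point--line duality. A non-vertical line corresponds to the
point given by its slope and intercept. The lines through a point $p$ form a dual line $p^*$.

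Split the directions around $q$ into four quarters by the lines of slope $\pm1$. We describe the two quarters with
slopes in $[-1,1]$. The other two are handled by a second copy of the structure with the axes exchanged. All lines
that meet $\mathcal B$ and have such a slope correspond to points in a fixed dual rectangle $\mathcal D$. A sector
within one quarter corresponds to an interval of $q^*$ inside $\mathcal D$, its \emph{dual interval}.

For a closed triangle $\sigma$ in the dual plane, let $U_\sigma$ be the set of vertices of $P$ whose dual lines meet
$\sigma$.

\begin{lemma}\label{lem:reduce}
There is a scene $S_\sigma$ of at most $4|U_\sigma|$ segments such that, for every sector whose dual interval lies in
$\sigma$, the visible vertices in the sector and their records are the same in $S_\sigma$ as in $P$.
\end{lemma}
\begin{proof}
We regard $\sigma$ as a connected family of lines. Call an edge \emph{long} if it meets a line of $\sigma$ but has no
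endpoint in $U_\sigma$. Its endpoints lie on no line of $\sigma$, so it crosses every line of $\sigma$. By continuity,
the long edges cross all these lines in the same order. They divide the lines into corresponding \emph{gaps}. The
lines of $\sigma$ through a given point form a connected family. Hence $q$ and each vertex of $U_\sigma$ belong to a
well-defined gap.

Let $S_\sigma$ consist of the edges with an endpoint in $U_\sigma$ and the long edges that bound a gap containing a
vertex of $U_\sigma$. Any vertex $v$ in the sector belongs to $U_\sigma$. If $q$ and $v$ are in different gaps, then a
long edge bounding the gap of $v$ hides $v$ in both scenes. If they are in the same gap, then along every line of
$\sigma$ through $q$, the first edge hit in either direction belongs to $S_\sigma$.
\end{proof}

\para{The Hierarchy.}
Let $r=\max\{2,\lfloor Q/\log^2n\rfloor\}$. Divide $\mathcal D$ by a cutting with small zones, with parameter $r$, for
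the $n$ lines dual to the vertices. Slightly enlarged copies of its $O(r^2\log^2r)$ triangles are the \emph{roots} of a
forest. A node $\sigma$ is a leaf if $|U_\sigma|\le24$. Otherwise we divide $\sigma$ by a cutting with parameter $\rho$
for the lines dual to $U_\sigma$. Slightly enlarged copies of the resulting $O(\rho^2)$ triangles are the children of
$\sigma$.

Each enlarged triangle contains the original one in its interior, and meets only the dual lines that meet the closed
original. At most two dual lines pass through any corner, so a child $\tau$ of $\sigma$ has
$|U_\tau|\le|U_\sigma|/\rho+6$. With $m_0=n/r+6$, a node at depth $i$ therefore has $|U_\sigma|\le m_0/\rho^i+12$. The
forest has depth $O(1)$, and an internal node at depth $i$ has $|U_\sigma|\le2m_0/\rho^i$.

The sides of the enlarged triangles can be moved independently within small open sets. We choose them generically. Then
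the lines supporting the sides of the children of $\sigma$ are dual to $O(\rho^2)$ points, any two of which form a pair
of anchors. For each such pair, $\sigma$ stores the structure of Lemma~\ref{lem:anchor} for the scene $S_\sigma$, and the
pairs are kept in a search tree. We also store point location structures for all the cuttings and one ray shooting
structure for $P$. Each leaf stores $U_\sigma$.

\begin{lemma}\label{lem:capped}
If the dual interval of a sector lies in a node $\sigma$, then the capped query can be answered in $O(\log n)$ time.
\end{lemma}
\begin{proof}
At a leaf, we test the $O(1)$ vertices of $U_\sigma$ by ray shooting. At an internal node, we use point location to find
children $\tau$ and $\tau'$ that contain the two endpoints of the dual interval. We cut off the initial part of the
interval that lies in $\tau$, and then the final part of the remainder that lies in $\tau'$. We handle these parts
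recursively.

If anything remains, it lies in $\sigma$ and runs from a side of $\tau$ to a side of $\tau'$. It corresponds to a sector
bounded by the lines from $q$ to two anchors of $\sigma$, so Lemmas~\ref{lem:anchor} and~\ref{lem:reduce} apply. No vertex
lies on a ray at which we cut, because $q$ is generic.

The depth is constant, so there are $O(1)$ parts in all. If some part gives a partial answer, we return it. Otherwise we
concatenate the complete answers.
\end{proof}

\begin{lemma}\label{lem:report}
If the dual interval of a sector lies in a root and the sector contains $K$ visible vertices, then their records can be
reported in angular order in $O(\log n+K)$ time.
\end{lemma}
\begin{proof}
Make a capped query, and output the answer if it is complete. Otherwise let $v$ be the median of the $b$ vertices returned.
Recurse on the part of the sector before $v$, output the record of $v$, and recurse on the part after $v$.

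Both parts contain at least $(b-1)/2$ visible vertices. The leaves of the recursion tree are disjoint sectors, so the tree
has at most $1+4K/(b-1)$ nodes. Each node costs $O(\log n)$ time, and $b=\Theta(\log n)$.
\end{proof}

\para{Query Time.}
For each quarter, we walk along its dual interval. We locate the current point in the cutting of $\mathcal D$, and advance
to the point where the interval ends or leaves the corresponding root. No root is used twice, so the interval is divided
into $O(r\log r)$ parts. We apply Lemma~\ref{lem:report} to each part. The total time is $O(r\log r\log n+k)=O(Q+k)$. The
same procedure works for any query sector.

\para{Space.}
An internal node $\sigma$ has $O(\rho^4)$ pairs of anchors, so it uses $O(|U_\sigma|^3\rho^8\log n)$ space. This also covers
its cutting and its leaf children. A root has $O(\rho^{2i})$ descendants at depth $i$, so its tree uses
\[ \sum_{i=0}^{O(1)}O\Bigl(\rho^{2i}\Bigl(\frac{m_0}{\rho^i}\Bigr)^{3}\rho^8\log n\Bigr)
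   =O\Bigl(\Bigl(\frac nr\Bigr)^3\rho^8\log n\Bigr) \]
space. There are $O(r^2\log^2r)$ roots, and $1/r=O((\log^2n)/Q)$. Together with the $O(n^2\log n)$ space for ray shooting,
the total is
\[ O\Bigl(\frac{n^3\rho^8\log^5n}{Q}\Bigr)=O\Bigl(\frac{n^{3+\eps}}{Q}\Bigr). \]
The structure consists only of lists, search trees and point location structures, so it can be implemented on a pointer
machine. This proves Theorem~\ref{thm:upper}.

\section{Conclusions}

We have shown that, on a pointer machine, visibility queries in polygons with holes have worst-case space complexity
$n^3/Q$ for search overhead $Q=o(n)$, up to a factor of $n^\eps$. In particular, the exponent at the optimal query time is
three. The following questions remain open.
\begin{enumerate}
\item Our lower bound depends on the number of holes, but our upper bound does not. Is $O(n^{2+\eps}(1+h/Q))$ space enough
for every $h$? This would match Theorem~\ref{thm:lower} and extend the result of~\cite{Bhore} for $h=0$.
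\item Can the factor $n^\eps$ in Theorem~\ref{thm:upper} be replaced by a polylogarithmic factor?
\item Can a word RAM achieve $O(\log n+k)$ query time with $n^{3-\Omega(1)}$ space?
\item What is the corresponding trade-off for the region weakly visible from a query line segment?
\end{enumerate}

\appendix
\section{Proof of Theorem~\ref{thm:frame}}\label{app}

The argument is that of~\cite{CR,AN}. Let $S$ be the number of memory nodes. The nodes visited by a query are spanned by a
binary tree with at most $\alpha t$ nodes. Mark one node for each of the $t$ designated elements.

Repeatedly detach a lowest subtree that has at least $\beta$ marks. Each detached subtree has at most $2\beta-1$ marks, and
fewer than $\beta$ marks remain at the end. We thus obtain at least $(t-\beta)/(2\beta)\ge t/(4\beta)$ disjoint subtrees.
Fewer than $t/(8\beta)$ of them have more than $8\alpha\beta$ nodes, so at least $t/(8\beta)$ have at most that many. Keep
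exactly $\beta$ marks in each of these small subtrees.

A small marked subtree is specified by its root, the pointers it uses, and the positions of its marks. There are at most
$S\,2^{O(\alpha\beta)}$ possibilities. Each determines a set of $\beta$ elements, so it arises from at most $\ell$ queries.
Hence $|\Q|\,t/(8\beta)\le\ell\, S\,2^{O(\alpha\beta)}$, which gives the theorem.

\end{document}
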